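\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem*{corollary}{Corollary}

\def\bq{\mathbf q}
\def\bn{\mathbf n}
\def\re#1{(\ref{#1})}
\def\f{\frac}
\def\av#1{\langle #1\rangle}
\def\eps{\varepsilon}
\def\cP{\mathcal P}
\def\cE{\mathcal E}
\def\cH{\mathcal H}

\begin{document}

\title[Over-diffusion in heat pulse experiments]{Over-diffusion in heat pulse experiments on periodic composites, and the limits of the Guyer--Krumhansl equation}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We analyse heat pulse experiments on a coated slab of $N$ periods of an arbitrary three-dimensional composite of Fourier conductors. Unless an explicit resonance condition holds, every Fourier or Maxwell--Cattaneo--Vernotte fit of the rear side signal has an error of order $N^{-2}$ at least. A time-shifted Guyer--Krumhansl fit achieves $N^{-4}$, and every such fit is over-diffusive. Three cell problems give the coefficients, and a sign condition decides whether this order can be improved. For channels parallel to the heat flux, the over-diffusion is calculated exactly at every thickness.
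\end{abstract}
\keywords{Guyer--Krumhansl equation, flash method, over-diffusion, homogenization}
\maketitle

\section{Introduction}

The thermal diffusivity of a solid is usually measured by flashing one face of a slab and recording the temperature of the other \cite{Par61}. The evaluation rests on Fourier's law,
\begin{equation}
\bq=-k\nabla T,
\label{Fourier}\end{equation}
where $\bq$ is the heat flux and $k$ the conductivity. Two extensions of this law are in common use. In one dimension both are contained in
\begin{equation}
\tau\,\partial_t q+q+k\,\partial_xT-l^2\partial_x^2q=0 .
\label{GK}\end{equation}
This is the Guyer--Krumhansl (GK) equation \cite{GK66}, and $l=0$ gives the Maxwell--Cattaneo--Vernotte (MCV) equation. With $\alpha$ denoting the diffusivity, the regime $l^2>\alpha\tau$ is called over-diffusive.\footnote{This is the convention of \cite{Van17,Ful18}. The inequalities in Section 3 of the preprint of \cite{Both} are printed the other way round, but its fitted values satisfy $l^2>\alpha\tau$.}

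Both et al.\ \cite{Both} found that a layered specimen at room temperature follows the over-diffusive GK equation, and neither the Fourier nor the MCV equation. They attributed this to conduction channels parallel to the flux. They also expected the model to hold for other heterogeneities, with parameters calculable from the structure. Over-diffusion was later seen in rocks and foams \cite{Van17}, with size-dependent parameters \cite{Ful18}. However, a direct simulation of the layered specimen did not reproduce its signal \cite{Van17}.

The usual explanation assigns one temperature to each of two constituents \cite{Tzou95,Ful18}. The closest earlier result is due to Kov\'acs \cite{Kov26}. By volume averaging of an isotropic two-phase medium, he derived a Jeffreys type equation with an additional term $\nabla\Delta T$. He concluded that such media are over-diffusive and that a small thickness suppresses the effect. The derivation uses closure relations, including an exchange coefficient and a nonlocal length. It therefore leaves open how far the model signal is from the true one, and which parameters a fit will return.

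Higher-order homogenization needs no closure \cite{BP89,Bou95,ALR}. For an infinite periodic medium with constant capacity, Conca, Orive and Vanninathan \cite{COV06} expressed the first dispersive coefficient as an energy and so found its sign. Our coefficient $\delta$ below is its counterpart for variable capacity, and we do not claim its sign as new. This sign alone does not settle the question, because the faces of a slab change the signal at the same order.

In this paper we start from \re{Fourier} in a finite, coated specimen, with any number of phases, any cell geometry and any anisotropy. We prove upper and lower bounds for the error of a fit, and show that accurate fits must be over-diffusive. We also find a formula for the relaxation time. Its value is negative for some simple laminates, and this limits the accuracy that any GK fit can reach. To our knowledge these results are new. No new measurements or simulations are reported.

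Section 2 formulates the experiment, and Section 3 gives the coefficients and the main theorem. The direct and the inverse problems are solved in Sections 4 and 5. Section 6 treats parallel channels at arbitrary thickness and returns to the specimen of \cite{Both}.

\section{Heat pulse experiments on periodic specimens}

The specimen is the cylinder $-\ell_0<x<N+\ell_1$, $y\in Y$. The cross-section $Y$ is either a bounded connected Lipschitz domain in the plane, with insulated boundary, or a flat two-dimensional torus. Integrals over $Y$ are divided by its area, and $\bn$ is the unit vector along $x$.

The heat capacity per unit volume $c(x,y)$ and the symmetric tensor $k(x,y)$ are measurable, bounded and uniformly positive. For $0<x<N$ they are periodic in $x$, and the period is our unit of length. The two end pieces are arbitrary but do not depend on the integer $N$. They represent coatings and incomplete cells. We write $\av{\cdot}$ for the average over a cell and put $\bar c=\av c$. The thickness $L$ is defined so that $\bar cL$ is the total capacity per unit area. Thus $L-N$ is constant.

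The temperature obeys $c\,\partial_tT=\nabla\cdot k\nabla T$ and starts from a constant $T_0$. The front face receives the flux $f(y)q_0(t)$, where
\[
q_0(t)=t_p^{-1}\left(1-\cos(2\pi t/t_p)\right)\quad\text{for }0<t\le t_p
\]
and $q_0=0$ otherwise. The rear face is adiabatic, and the detector averages over it with a weight $g(y)$. The real functions $f,g\in L^2(Y)$ have mean one and are otherwise arbitrary. Put
\[
F(v)=\int_Yf\,v|_{\rm front},\qquad G(v)=\int_Yg\,v|_{\rm rear}.
\]
The normalized signal is $R(t)=\bar cL\,G(T-T_0)$. Its Laplace transform is $\hat q_0(s)H(s)/s$, where $H(s)=\bar cLs\,G(u)$ and $u$ solves
\begin{equation}
a_s(u,v):=\int(k\nabla u\cdot\nabla v+scuv)=F(v)\qquad\text{for all }v\in H^1 .
\label{weak}\end{equation}
The constant eigenfunction contributes $1/(\bar cLs)$ to $u$, so $H(0)=1$. Throughout, $C$ denotes positive constants that do not depend on $N$, $s$ or $t$.

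\section{The Guyer--Krumhansl equation and its coefficients}

We solve three stationary problems on one cell:
\begin{align}
\nabla\cdot k\nabla X&=0, & D&:=\nabla X\cdot k\nabla X,\quad \bar k:=\av D,\quad \alpha:=\bar k/\bar c,\label{cell1}\\
-\nabla\cdot k\nabla\psi&=D/\alpha-c, & \av{c\psi}&=0,\label{cell2}\\
\nabla\cdot k(\nabla Z+2\psi\nabla X)&=0 . &&\label{cell3}
\end{align}
Here $X-x$, $\psi$ and $Z$ are periodic, and no flux crosses the lateral boundary. The first problem is classical. The field $X$ is the steady temperature at unit mean gradient, $D$ is its dissipation, and $\alpha$ is the effective diffusivity. The other two problems define the times
\begin{equation}
\delta=\f{\av{\nabla\psi\cdot k\nabla\psi}}{\bar c}=\f{\av{D\psi}}{\bar k}
\label{delta}\end{equation}
and, if $\delta>0$,
\begin{equation}
\tau_*=\f1\delta\left(\f{\av{c\psi^2}}{\bar c}-\f{\av{D(\psi-\delta)^2}}{\bar k}+\f{\av{\nabla Z\cdot k\nabla Z}}{\bar k}\right).
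\label{tau}\end{equation}
The two expressions in \re{delta} agree by \re{cell2} tested with $\psi$.

We have $\delta\ge0$, with equality exactly when
\begin{equation}
\nabla X\cdot k\nabla X=\alpha c\quad\text{almost everywhere.}
\label{res}\end{equation}
This is a microscopic form of the Fourier resonance condition $l^2=\alpha\tau$ of \cite{Both}. It says that the steady entropy production is distributed in proportion to the heat capacity. For isotropic layers parallel to the flux, $D=k$, so it requires equal diffusivities. For layers across the flux, $D=\bar k^2/k$, so it requires equal products $kc$.

We use the scaled quantities
\[
\eps=\f{\alpha}{L^2},\qquad \sigma=\f s\eps,\qquad \cP(z)=\f{\sqrt z}{\sinh\sqrt z}.
\]
Consider \re{GK} together with the energy balance, with diffusivity $\alpha_1>0$ and $\tau,l^2\ge0$. The conditions are those of \cite{Both}: $q(0,t)=q_0(t)$, $q(L,t)=0$, and equilibrium at $t=0$. The transformed flux obeys $(\alpha_1+l^2s)\hat q''=s(1+\tau s)\hat q$. Hence the normalized rear signal $R_{\rm GK}$ has the transfer function
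\begin{equation}
H_{\rm GK}=\cP(\sigma h),\qquad h=b\,\f{1+\tau s}{1+\tau's},\qquad b=\f\alpha{\alpha_1},\quad\tau'=\f{l^2}{\alpha_1}.
\label{HGK}\end{equation}
The Jeffreys equation with lags $\tau$ and $\tau'$ gives the same signal, so our results cover it too.

By a \emph{fit} we mean a function
\[
R_{\rm fit}(t)=(1+w\,\partial_t^2)R_{\rm GK}(t-t_1),\qquad H_{\rm fit}=(1+ws^2)e^{-t_1s}H_{\rm GK}.
\]
The real numbers $t_1$ and $w$ allow for the effect of the faces. They change the mean time of the pulse by $t_1$ and its variance by $2w$. The fits of \cite{Both} have $t_1=w=0$. The error $\cE$ may be read, throughout, as either of
\[
\sup_t|R-R_{\rm fit}|\qquad\text{or}\qquad\Big(\eps\int|R-R_{\rm fit}|^2dt\Big)^{1/2}.
\]

\begin{theorem}\label{main}
Suppose that \re{res} fails, so that $\delta>0$. There is a time $t_0$, independent of $N$, such that the following holds as $N\to\infty$.

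{\rm(a)} For every fixed $\tau>0$ there are fits with $w=0$,
\begin{equation}
\alpha_1=\alpha,\qquad l^2/\alpha_1-\tau=\delta+O(N^{-1}),\qquad t_1=t_0+O(N^{-1}),
\label{par}\end{equation}
and $\cE=O(N^{-4})$. If $\tau_*>0$, there are fits with \re{par}, $\tau=\tau_*+O(N^{-1})$, bounded $w$, and $\cE=O(N^{-6})$.

{\rm(b)} Take any fits with bounded $t_1$ and $w$, along any sequence $N\to\infty$. No bounds on $\alpha_1,\tau,l^2$ are assumed. If $\cE=o(N^{-2})$, then
\[
\alpha_1\to\alpha,\qquad l^2/\alpha_1-\tau\to\delta,\qquad t_1\to t_0 .
\]
If $\cE=o(N^{-4})$, then also $\tau\to\tau_*$.
\end{theorem}

\begin{corollary}
Let $\delta>0$, fix a bound for $|t_1|$ and $|w|$, and let $N$ be large.
\begin{enumerate}
\item Every fit with $l^2\le\alpha_1\tau$ has $\cE\ge N^{-2}/C$. This includes all Fourier and MCV fits.
\item If $t_0\ne0$, every fit with $t_1=0$ has $\cE\ge N^{-2}/C$.
\item If $\tau_*<0$, every fit has $\cE\ge N^{-4}/C$.
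\end{enumerate}
\end{corollary}

Indeed, if one of these failed, there would be a sequence of fits contradicting (b).

\section{Solution of the direct problem}

We construct the slowly varying solutions of the bulk, attach a boundary layer at each face, and join the two halves.

\subsection{The bulk}

The substitution in the next lemma is the one behind Nadin's formula for periodic principal eigenvalues \cite{Nad10}. Let $\mathcal A$ be the Banach algebra of bounded periodic $H^1$ functions on the cell.

\begin{lemma}\label{bulk}
For small complex $\mu=m^2$ there are a number $s$ and functions $\varphi,\ \Xi-x\in\mathcal A$, all analytic in $\mu$, such that $\varphi e^{\pm m\Xi}$ solve $\nabla\cdot k\nabla u=scu$ in the infinite periodic cylinder. At $\mu=0$ we have $s=0$, $\varphi=1$ and $\nabla\Xi=\nabla X$. Moreover,
\begin{equation}
\f{s}{\alpha\mu}=1+\delta s-\delta\tau_*s^2+O(s^3),
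\label{disp}\end{equation}
where $\delta\tau_*$ means $0$ if $\delta=0$.
\end{lemma}

\begin{proof}
For periodic $p$, the function $e^{mx}p$ is a solution if
\begin{equation}
\av{k(\nabla p+mp\bn)\cdot(\nabla v-mv\bn)+scpv}=0\quad\text{for all periodic }v.
\label{floq}\end{equation}
Impose $\av{cp}=\bar c$. Then $v=1$ gives $s\bar c=m\av{\bn\cdot k(\nabla p+mp\bn)}$. With this $s$, equation \re{floq} reads $\av{k\nabla p\cdot\nabla v}=\av{j_0v+\mathbf j\cdot\nabla v}$, where
\[
j_0=m\bn\cdot k(\nabla p+mp\bn)-scp,\qquad \mathbf j=-mpk\bn,\qquad\av{j_0}=0 .
\]
In three dimensions, the solution of such an equation with zero $c$-weighted mean has $\mathcal A$-norm at most $C(\|j_0\|_{L^2}+\|\mathbf j\|_{L^\infty})$. This is Stampacchia's estimate \cite{Sta65}; see \cite{Nit11} for Neumann conditions on Lipschitz domains. So $p-1$ is a fixed point of a continuous map that is polynomial in $(m,p)$ and vanishes at $m=0$. The implicit function theorem gives analytic $p_m$ and $s(m)$.

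Testing the equation for $p_m$ with $p_{-m}$, and conversely, shows that $s(m)=s(-m)$. The functions
\[
\varphi=\sqrt{p_mp_{-m}},\qquad\Xi=x+\f{\log p_m-\log p_{-m}}{2m}
\]
are also even in $m$, hence analytic in $\mu$. They satisfy $e^{\pm mx}p_{\pm m}=\varphi e^{\pm m\Xi}$. We rescale $\varphi$ so that $\av{c\varphi}=\bar c$.

Test the equations for $p_{\pm m}$ with $ve^{\mp m(\Xi-x)}$, where $v\in\mathcal A$. Their sum, and their difference with $v$ replaced by $\varphi v$, give
\begin{equation}
\av{k\nabla\varphi\cdot\nabla v}=\av{(\mu\nabla\Xi\cdot k\nabla\Xi-sc)\varphi v},\qquad\av{\varphi^2k\nabla\Xi\cdot\nabla v}=0 .
\label{pair}\end{equation}
Now expand
\begin{align*}
\varphi&=1+\mu\varphi_1+\mu^2\varphi_2+\dots,& s&=s_1\mu+s_2\mu^2+s_3\mu^3+\dots,\\
\Xi&=X+\mu X_1+\dots,& \nabla\Xi\cdot k\nabla\Xi&=D+\mu D_1+\mu^2D_2+\dots .
\end{align*}
Order $\mu^0$ of \re{pair} is \re{cell1}. Order $\mu$ gives $s_1=\alpha$, $\varphi_1=\alpha\psi$ and $\nabla X_1=\alpha\nabla Z$. Put $J=\av{\nabla X_1\cdot k\nabla X_1}$. By \re{cell1}, $\av{D_1}=0$ and $\av{D_2}=J$. By \re{cell3} tested with $X_1$, $\av{D_1\varphi_1}=-J$.

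Order $\mu^2$ of the first equation in \re{pair} is
\[
\av{k\nabla\varphi_2\cdot\nabla v}=\av{\left((D-\alpha c)\varphi_1+D_1-s_2c\right)v}.
\]
The choice $v=1$ gives $s_2=\alpha^2\delta$. The choice $v=\varphi_1$, together with \re{cell2}, gives
\[
\av{(D-\alpha c)\varphi_2}=\av{(D-\alpha c)\varphi_1^2}-J .
\]
Order $\mu^3$ with $v=1$ then yields
\[
\bar cs_3=\av{(D-\alpha c)\varphi_2}+\av{D_1\varphi_1}+\av{D_2}=\av{(D-\alpha c)\varphi_1^2}-J .
\]
By \re{delta} and \re{tau}, this says $s_3/\alpha^3=\delta^2-\delta\tau_*$. Inverting the series for $s$ gives $s/(\alpha\mu)=1+\delta s+(s_3/\alpha^3-\delta^2)s^2+O(s^3)$, which is \re{disp}.
\end{proof}

\subsection{The faces}

Consider the front piece followed by infinitely many cells. Let $\cH_\eta$ be the space of functions with $e^{\eta x}u\in H^1$ on this half-cylinder. For a cutoff $\vartheta(x)$ we shall use the identity
\begin{equation}
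a_s(\vartheta u,v)-a_s(u,\vartheta v)=\int\vartheta'\,\bn\cdot k(u\nabla v-v\nabla u).
\label{comm}\end{equation}

\begin{lemma}\label{face}
For some $\eta>0$ and all small $\mu$ there are $U,V$ with $F(U)=1$, such that $a_s(U,v)=0$ and $a_s(V,v)=F(v)$ for all $v\in H^1$ of bounded support. For $x\ge1$,
\[
U=A_0\varphi\cosh m(\Xi+\lambda_0)+\tilde U,\qquad V=-A_1\varphi\,\f{\sinh m(\Xi+\lambda_0)}m+\tilde V .
\]
The remainders $\tilde U,\tilde V$ are uniformly bounded in $\cH_\eta$. The numbers $A_0,A_1,\lambda_0$ are analytic in $\mu$, with $A_0(0)=1$ and $A_1(0)=1/\bar k$.
\end{lemma}

\begin{proof}
We first treat $s=0$ by Tartar's weighted Lax--Milgram argument \cite{Lio81}. Let $u^\circ(x)$ be the mean of $u$ over $Y$. By Poincar\'e's inequality on $Y$ and Hardy's inequality in $x$, the quantities $\|e^{\pm\eta x}\nabla u\|_{L^2}$ are equivalent norms on $\cH_\eta$ and on $\cH_{-\eta}/\mathbb C$, respectively. Hence
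\[
Mu=e^{2\eta x}(u-u^\circ)+\int_0^xe^{2\eta\xi}(u^\circ)'(\xi)\,d\xi
\]
is an isomorphism between these spaces. It satisfies
\[
\nabla Mu=e^{2\eta x}\left(\nabla u+2\eta(u-u^\circ)\bn\right).
\]
For small $\eta$, Poincar\'e's inequality on $Y$ gives ${\rm Re}\,a_0(u,M\bar u)\ge\|e^{\eta x}\nabla u\|^2/C$. Thus each functional on $\cH_{-\eta}$ that vanishes on constants equals $a_0(u,\cdot)$ for exactly one $u\in\cH_\eta$.

Let $\vartheta=0$ for $x\le0$ and $\vartheta=1$ for $x\ge1$. For $(\tilde u,\beta_1,\beta_2)\in\cH_\eta\times\mathbb C^2$ put
\[
u=\tilde u+\vartheta\varphi\left(\beta_1\cosh m\Xi+\beta_2m^{-1}\sinh m\Xi\right).
\]
By \re{comm} and Lemma \ref{bulk}, the second term contributes to $a_s(u,v)$ only an integral over $0<x<1$. So $(\tilde u,\beta_1,\beta_2)\mapsto(a_s(u,\cdot),F(u))$ is a bounded map into $(\cH_{-\eta})^*\times\mathbb C$, analytic in $\mu$.

This map is invertible at $\mu=0$. Indeed, $\int_Y\bn\cdot k\nabla X=\bar k$ on almost every cross-section, so $a_0(u,1)=-\beta_2\bar k$ determines $\beta_2$. The first paragraph then determines $\tilde u+\beta_1(\vartheta-1)\in\cH_\eta$. Finally, $F(u)$ determines $\beta_1$.

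The inverse therefore exists and is analytic for small $\mu$. Let $U$ and $V$ correspond to the data $(0,1)$ and $(F,0)$. At $\mu=0$ we have $U=1$. So the coefficients of $U$ are $\beta_1=1+O(\mu)$ and $\beta_2=O(\mu)$, and
\[
\lambda_0=\f1m\,{\rm artanh}\f{\beta_2}{m\beta_1},\qquad A_0=\f{\beta_1}{\cosh m\lambda_0}
\]
are analytic in $\mu$. This gives the stated form of $U$. Expand the slow part of $V$ in the basis $\varphi\cosh m(\Xi+\lambda_0)$, $\varphi m^{-1}\sinh m(\Xi+\lambda_0)$, and subtract a multiple of $U$ to remove the first component. At $\mu=0$ the second coefficient is $-F(1)/\bar k=-1/\bar k$.
\end{proof}

By reflection, the rear half-cylinder has a source-free solution $W$ with $G(W)=1$. Its slow part is $A_2\varphi\cosh m(N-\Xi+\lambda_1)$, where $A_2(0)=1$. Neither $A_2$ nor $\lambda_1$ depends on $N$.

\subsection{The finite specimen}

By Poincar\'e's inequality, there is $\kappa\in(0,1)$ such that all nonzero decay rates of the specimen are at least $2\kappa\eps$. We work in the half-plane ${\rm Re}\,\sigma\ge-\kappa$, where $H$ is analytic. In this half-plane, $|\sigma|\ge2$ implies $|\arg\sigma|\le2\pi/3$. Consequently, if $z/\sigma$ is close enough to $1$,
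\begin{equation}
|\cP(z)|+|z\cP'(z)|\le Ce^{-\sqrt{|\sigma|}/C}.
\label{Pb}\end{equation}
If also $|\sigma|\ge\kappa$, then $\coth\sqrt z$ and $1/\sinh\sqrt z$ are bounded.

\begin{lemma}\label{slab}
There are $s_0>0$ and analytic functions $B(s)$, $\lambda(s)$, independent of $N$, with $B(0)=1$ and $\lambda(0)=0$, such that for large $N$ and ${\rm Re}\,\sigma\ge-\kappa$,
\begin{align}
H(s)&=B(s)\,\f{mL}{\sinh m(L+\lambda(s))}+O(e^{-\eta N/3}), &&|s|\le s_0,\label{low}\\
|H(s)|&\le Ce^{-\sqrt{|\sigma|}/C}, &&|s|\ge s_0 .\label{high}
\end{align}
Here $m^2=\mu(s)$ is given by Lemma \ref{bulk}, and $s_0$ may be taken arbitrarily small.
\end{lemma}

\begin{proof}
Let $|s|\le s_0$ and, at first, $|\sigma|\ge\kappa$. Put $\Lambda=N+\lambda_0+\lambda_1$ and
\[
P=\f{A_1\coth m\Lambda}{A_0m},\qquad Q=\f{A_1}{A_2m\sinh m\Lambda}.
\]
By the addition formula for $\cosh$, the functions $V+PU$ and $QW$ have the same slow part. Since $\mu\Lambda^2/\sigma=1+O(s_0)+O(N^{-1})$, we have $|P|+|Q|\le CN$.

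Let $\vartheta$ fall from $1$ to $0$ on $|x-N/2|\le1$, and set
\[
u_1=\vartheta(V+PU)+(1-\vartheta)QW .
\]
By \re{comm}, the residual $a_s(u_1,\cdot)-F$ involves only $V+PU-QW$ near $x=N/2$. Its norm in $(H^1)^*$ is therefore $O(Ne^{-\eta N/2})$. The distance from $-s$ to the set of decay rates is at least $\kappa\eps$. By the spectral theorem, the solution operator of \re{weak} has norm $O(N^2)$ from $(H^1)^*$ to $H^1$. Since $G(u_1)=Q$, we obtain
\[
H=\bar cLsQ+O(e^{-\eta N/3})=B\,\f{mL}{\sinh m\Lambda}+O(e^{-\eta N/3}),\qquad B=\f{\bar csA_1}{\mu A_2}.
\]
Here $B(0)=\bar c\alpha/\bar k=1$.

The maximum principle extends the estimate to $|\sigma|\le\kappa$. At $s=0$ it reads $1=L/\Lambda(0)+O(e^{-\eta N/3})$. The function $\lambda=\Lambda-L$ does not depend on $N$, so $\lambda(0)=0$. This proves \re{low}.

For $|s|\ge s_0$, test \re{weak} with $E^2\bar u$, where $E=e^{\zeta(x+\ell_0)}$. Put $I_1=\int E^2k\nabla u\cdot\nabla\bar u$ and $I_2=\int E^2c|u|^2$. As $|\arg s|\le2\pi/3$,
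\[
\tfrac12(I_1+|s|I_2)\le|I_1+sI_2|\le C\zeta\sqrt{I_1I_2}+C\sqrt{I_1+I_2}.
\]
Choose $\zeta$ as a small fixed multiple of $\sqrt{|s|}$. Then $I_1+I_2\le C$. The trace inequality on $x>N-1$ gives $|G(u)|\le Ce^{-\zeta(N-1)}$, and \re{high} follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}(a)]
The main term of \re{low} is $B(1+\lambda/L)^{-1}\cP(\sigma h_N)$, where $h_N=(\alpha\mu/s)(1+\lambda/L)^2$. Uniformly in $N$,
\begin{equation}
\begin{aligned}
1/h_N&=1+\delta_Ns-\delta_N\tau_Ns^2+O(s^3),\\
B(1+\lambda/L)^{-1}&=(1+w_Ns^2)e^{-t_Ns}+O(s^3).
\end{aligned}
\label{exp}\end{equation}
These expansions define real coefficients, and $w_N$ is bounded. With $t_0=-B'(0)$, equation \re{disp} gives
\[
\delta_N=\delta-\f{2\lambda'(0)}L,\qquad t_N=t_0+\f{\lambda'(0)}L,\qquad\tau_N=\tau_*+O(N^{-1}).
\]

Take $\alpha_1=\alpha$, $\tau'=\tau+\delta_N$ and $t_1=t_N$. Then \re{HGK} gives $1/h=1+\delta_Ns-\delta_N\tau s^2+O(s^3)$. For $|s|\le s_0$ on the line ${\rm Re}\,\sigma=-\kappa$, equations \re{Pb}, \re{low} and \re{exp} imply
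\begin{equation}
|H-H_{\rm fit}|\le C|\eps\sigma|^je^{-\sqrt{|\sigma|}/C}+Ce^{-\eta N/3}.
\label{diff}\end{equation}
Here $j=2$ for fixed $\tau>0$ and $w=0$, while $j=3$ for $\tau=\tau_N>0$ and $w=w_N$.

For large $N$ we have $\tau'>\tau>0$. Then $|h|$ lies between positive constants, and $\arg(\sigma h)$ lies between $0$ and $\arg\sigma$. Hence $H_{\rm GK}$ is analytic in our half-plane and also obeys \re{high}.

The transform $\hat q_0(H-H_{\rm fit})/s$ has no pole at $s=0$, so the inversion contour can be moved to ${\rm Re}\,\sigma=-\kappa$. There $\hat q_0$ and $e^{-t_1s}$ are bounded, and
\[
|R-R_{\rm fit}|(t)\le Ce^{-\kappa\eps t}\int_{{\rm Re}\,\sigma=-\kappa}|H-H_{\rm fit}|\,\f{|d\sigma|}{|\sigma|}\le C\eps^je^{-\kappa\eps t}.
\]
Both signals vanish for $t<-|t_1|$. Thus $\cE=O(N^{-2j})$ in either norm.
\end{proof}

The same estimate with $h=1$ shows that the ordinary Fourier fit has error $O(N^{-2})$. The first two bounds of the Corollary therefore have the right order. If $\delta=0$, then $h_N=1+O(s/N)+O(s^2)$, and the Fourier fit shifted by $t_N$ has error $O(N^{-3})$. So \re{res} is exactly the condition for a shifted Fourier fit to do better than $N^{-2}$.

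\section{Solution of the inverse problem}

The faces and the bulk both contribute at order $N^{-2}$. They can be separated because of the form of $\Psi=-\log\cP$. This function is an increasing diffeomorphism of $(0,\infty)$, and
\[
\Psi'(z)=\f{\sqrt z\coth\sqrt z-1}{2z}\sim\f1{2\sqrt z}\qquad(z\to\infty).
\]
In particular, $\Psi'$ is not a rational function.

\begin{proof}[Proof of Theorem \ref{main}(b)]
Fix a real $\sigma>0$, and regard $h$ as a function of $\sigma$. Taking the Laplace transform of $R-R_{\rm fit}$ at $s=\eps\sigma$ gives $H-H_{\rm fit}=O(\cE)$, since $\hat q_0(\eps\sigma)\to1$. Also $H\to\cP(\sigma)>0$. We may therefore take logarithms, and \re{low} and \re{exp} give
\begin{equation}
\Psi(\sigma h)-\Psi(\sigma h_N)+\eps(t_1-t_N)\sigma-\eps^2(w-w_N)\sigma^2=O(\cE+\eps^3).
\label{log}\end{equation}

Suppose that $\cE=o(\eps)$. Along any subsequence on which $t_1$ has a limit $t_\infty$, equation \re{log} implies
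\[
\f{h(\sigma)-1}\eps\ \longrightarrow\ r(\sigma):=-\delta\sigma+\f{t_0-t_\infty}{\Psi'(\sigma)}\qquad\text{for all }\sigma>0 .
\]
The left side is a fractional linear function $r_N$ of $\sigma$. Hence $1,\sigma,r_N,\sigma r_N$ are linearly dependent, so their determinant at any four points vanishes. This passes to the limit, and $r$ is rational. Since $\Psi'$ is not, $t_\infty=t_0$. Thus $t_1\to t_0$ and $r_N(\sigma)\to-\delta\sigma$ along the whole sequence.

Put $\delta_1=\tau'-\tau$. Then
\[
\f{h(\sigma)-h(\sigma+1)}\eps=\f{b\delta_1}{(1+\eps\tau'\sigma)(1+\eps\tau'(\sigma+1))}\ \longrightarrow\ \delta>0 .
\]
The ratio of the cases $\sigma=1$ and $\sigma=2$ gives $(1+3\eps\tau')/(1+\eps\tau')\to1$. So $\eps\tau'\to0$ and $b\delta_1\to\delta$. Finally, $b=h(1)+\eps b\delta_1/(1+\eps\tau')\to1$. This proves the first assertion.

Now suppose that $\cE=o(\eps^2)$. We compare
\begin{align*}
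h&=b-\eps b\delta_1\sigma+\f{\eps^2b\delta_1\tau'\sigma^2}{1+\eps\tau'\sigma},\\
h_N&=1-\eps\delta_N\sigma+\eps^2\delta_N(\tau_N+\delta_N)\sigma^2+O(\eps^3).
\end{align*}
Define
\begin{gather*}
x_1=b-1,\quad x_2=\eps(\delta_N-b\delta_1),\quad x_3=\eps^2\left(b\delta_1\tau'-\delta_N(\tau_N+\delta_N)\right),\\
x_4=\eps(t_1-t_N),\quad x_5=\eps^2(w_N-w).
\end{gather*}
By the mean value theorem and $\eps\tau'\to0$, equation \re{log} becomes
\[
\sum_{i=1}^3x_i\left(\sigma^i\Psi'(\sigma)+o(1)\right)+x_4\sigma+x_5\sigma^2=o(\eps^2).
\]
The five limiting functions are linearly independent, again because $\Psi'$ is not rational. Evaluating at five points where their matrix is invertible gives $x_i=o(\eps^2)$ for every $i$. From $x_3$ we get $\tau'\to\tau_*+\delta$, that is, $\tau\to\tau_*$.
\end{proof}

\section{Channels parallel to the heat flux}

Let $c$ and a scalar $k$ depend on $y$ only. Then $X=x$, $D=k$ and $Z=0$. The pattern in the cross-section is arbitrary and may be disordered. We omit the end pieces and allow any thickness $L>0$.

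At finite thickness we determine the parameters from moments, extending the rear-surface integral method \cite{Carr19}. Let $\theta_1=-H'(0)$ and $\theta_2=(\log H)''(0)$. These are the mean and the variance of $dR/dt$, less those of the pulse. Since $\log\cP(z)=-z/6+z^2/180+\dots$, a GK signal has these two moments exactly when
\begin{equation}
\alpha_1=\alpha(L):=\f{L^2}{6\theta_1},\qquad\f{l^2}{\alpha_1}-\tau=\delta(L):=\f{\theta_2}{2\theta_1}-\f{\theta_1}5 .
\label{mom}\end{equation}

We take $f=c/\bar c$ and $g=k/\bar k$. This means that the pulse heats the front layer uniformly and that the detector weights each channel by its conductance. Let $v_j$ be the eigenfunctions of
\[
-\nabla\cdot k\nabla v_j=\omega_j^2kv_j\ \text{ on }Y,\qquad\av{kv_j^2}=1,\qquad0=\omega_0<\omega_1\le\dots,
\]
with the lateral condition of Section 2. Put $\nu_j=\av{cv_j}^2/(\bar c\,\omega_j^2)$ for $j\ge1$.

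\begin{theorem}\label{chan}
For every $L>0$ we have $\alpha(L)=\av k/\av c$ and
\[
\delta(L)=\sum_{j\ge1}\nu_j\Phi(\omega_jL),\qquad\Phi(z)=1-\f6{z^2}+\f6{z\sinh z}.
\]
Unless $k/c$ is constant, $\delta(L)$ is positive and increases strictly from $0$ to $\delta$, while the relative effect $\delta(L)/\theta_1$ decreases strictly. In that case no Fourier or MCV signal has the moments of the specimen, at any thickness.
\end{theorem}

\begin{proof}
Write $u=L^{-1}(u_0+2\sum_{n\ge1}u_n\cos\xi_nx)$ with $\xi_n=n\pi/L$. Then
\[
-\nabla\cdot k\nabla u_n+(\xi_n^2k+sc)u_n=c/\bar c .
\]
Hence $u_0=1/(\bar cs)$. Averaging gives $\xi_n^2\av{ku_n}=1-s\av{cu_n}$, so
\[
H=1+2s\sum_{n\ge1}(-1)^n\,\f{1-s\av{cu_n}}{\alpha\xi_n^2}.
\]
The series converges uniformly near $s=0$, and its first order gives $\theta_1=L^2/(6\alpha)$. At $s=0$, expansion in the $v_j$ yields
\begin{equation}
\av{cu_n}=\f1{\alpha\xi_n^2}+\sum_{j\ge1}\f{\nu_j}{1+\xi_n^2/\omega_j^2}.
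\label{cun}\end{equation}
The first term reproduces the coefficient of $s^2$ in $\cP(\sigma)$. For the others, use
\begin{equation}
\f z{\sinh z}=1+2\sum_{n\ge1}\f{(-1)^nz^2}{z^2+n^2\pi^2}.
\label{pf}\end{equation}
By partial fractions this gives
\[
\f{12}{\pi^2}\sum_{n\ge1}\f{(-1)^{n+1}}{n^2(1+n^2\pi^2/z^2)}=\Phi(z).
\]
Therefore $H=\cP(\sigma)+\theta_1s^2\sum_j\nu_j\Phi(\omega_jL)+O(s^3)$. By \re{mom}, this is the formula for $\delta(L)$. Expanding \re{cell2} in the $v_j$ shows that $\sum_j\nu_j=\delta$.

Finally, $z/\sinh z=\prod_n(1+z^2/n^2\pi^2)^{-1}=\mathbb E\,e^{-z^2S}$, where $S$ is a sum of independent exponential random variables and $\mathbb E\,S=1/6$. Thus
\[
\Phi(z)=6\,\mathbb E\int_0^S(1-e^{-z^2\rho})\,d\rho .
\]
So $\Phi$ increases strictly from $0$ to $1$, and $\Phi(z)/z^2$ decreases strictly.
\end{proof}

The same calculation shows the role of the faces. By \re{low} and Cauchy's estimate, $\theta_1-L^2/(6\alpha)\to t_0$. For the faces of Theorem \ref{chan} we therefore have $t_0=0$. If instead $f=g=c/\bar c$, then $H=1+2s\sum_{n\ge1}(-1)^n\av{cu_n}$, and \re{cun} and \re{pf} give $t_0=\delta$. The time shift is thus needed in general, even without coatings.

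Now consider two alternating layers of widths $d_1,d_2$, with $d=d_1+d_2$. Define
\[
p_c=\f{c_1d_1}{\bar cd},\qquad p_k=\f{k_1d_1}{\bar kd},\qquad\Delta=p_k-p_c,\qquad r_i=\f{\bar c\,d\,d_i}{12k_i}.
\]
Let $\xi\in(0,1)$ be the relative position within a layer. Up to a common constant, the solution of \re{cell2} is $6\Delta r_1\xi(1-\xi)$ in the first layer and $-6\Delta r_2\xi(1-\xi)$ in the second. The function $6\xi(1-\xi)$ has mean $1$ and variance $1/5$. By \re{delta}, $\delta$ is the $k$-weighted mean of $\psi$ minus its $c$-weighted mean. By \re{tau}, $\delta\tau_*$ is its $c$-weighted variance minus its $k$-weighted variance. Hence
\begin{equation}
\delta=\Delta^2(r_1+r_2),\qquad\tau_*=\Delta\left((p_c+p_k-1)(r_1+r_2)+\f{r_2-r_1}5\right).
\label{lam}\end{equation}

Both signs of $\tau_*$ occur. For $c_1=c_2$, $k_1=2k_2$ and $d_2=9d_1$ we have $p_c=1/10$, $p_k=2/11$ and $r_2=18r_1$. Then $\tau_*<0$, and the best order of a GK fit is exactly $N^{-4}$.

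The specimen of \cite{Both} has layers of $5\,\mu$m aluminium and $15\,\mu$m polystyrene. The data of \cite[Table III]{Van17} give conductivities of $237$ and $0.15\ {\rm W/(m\,K)}$, and capacities of $2.45\cdot10^6$ and $1.40\cdot10^6\ {\rm J/(m^3K)}$. For flat layers in perfect contact, $p_c=0.368$, $p_k=0.998$, $r_1=6\cdot10^{-8}$\,s and $r_2=2.8\cdot10^{-4}$\,s. Formula \re{lam} gives the following comparison.

\begin{center}
\begin{tabular}{lccc}
\hline
 & $\alpha$ [m$^2$/s] & $l^2/\alpha-\tau$ [s] & $\tau$ [s]\\
\hline
ideal laminate & $3.6\cdot10^{-5}$ & $1.1\cdot10^{-4}$ & $1.0\cdot10^{-4}$\\
fit reported in \cite{Both} & $1.96\cdot10^{-6}$ & $0.27$ & $0.51$\\
\hline
\end{tabular}
\end{center}

The ideal laminate is over-diffusive and has $\tau_*>0$. However, its diffusivity is about 18 times too large, and its $\delta$ is more than 2000 times too small. For the faces of Theorem \ref{chan}, a finite thickness leaves $\alpha$ unchanged and only lowers $\delta(L)$.

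\section{Discussion}

We have proved that over-diffusion is the leading bulk deviation from the Fourier signal in every periodic composite of Fourier conductors, apart from those satisfying \re{res}. Parallel channels and a two-temperature closure are not needed. An over-diffusive fit is therefore compatible with Fourier's law holding at every point of the specimen.

The universality expected in \cite{Both} holds with two qualifications. First, the origin of time must be fitted as well. If $t_0\ne0$, an unshifted GK fit has no better order than the Fourier fit. Second, a physical relaxation time can capture the next order only if $\tau_*\ge0$, and simple laminates can violate this.

The parameters also enter at different orders. The diffusivity fixes the leading term, $l^2/\alpha-\tau$ enters at order $N^{-2}$, and $\tau$ enters separately only at order $N^{-4}$. For thick specimens, $l^2/\alpha-\tau$ is thus a better quantity to report than $\tau$ or the ratio $l^2/(\alpha\tau)$.

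For the specimen of \cite{Both}, the nominal layering gives the observed sign of the effect but not its size. This is consistent with the mismatch of the simulation in \cite{Van17}. A coarser heterogeneity, or the coatings and their contact with the foils, may be responsible. The present analysis does not decide between these.

Theorem \ref{main} is asymptotic, and its constants depend on the cell and on the coatings. Theorem \ref{chan} holds at every thickness, but for idealized faces. Heat losses and disorder along the direction of the flux are not covered.

\end{document}
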